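\documentclass[reqno,12pt]{amsproc}
\usepackage{amssymb,amsmath,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The asymptotic spectrum of vector bundles and tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

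\subjclass[2020]{Primary: 16Y60, 14J60; Secondary: 06F25, 14L24, 18M05.}

\begin{abstract}
Positivstellens\"atze for preordered semirings reduce the comparison of large powers to inequalities between monotone homomorphisms, but they do not say what these homomorphisms are. We determine them for vector bundles on any scheme or algebraic stack over a field, ordered by containment along any quasi-compact family of points, and for linear tensor categories with a fibre functor in characteristic zero. They are exactly the Laplace transforms of the tensor filtrations of a fibre. This gives a necessary and sufficient condition for asymptotic containment of tensor powers. On a curve, the condition involves only Harder--Narasimhan slopes. For covariants of a reductive group, it is a Hilbert--Mumford criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strassen's theory of asymptotic spectra~\cite{strassen} compares large powers in a preordered semiring by means of the monotone homomorphisms to $\R_+$. It was designed for tensors, and~\cite{WZ} surveys its later uses. Fritz~\cite{fritz} weakened Strassen's boundedness hypothesis to polynomial growth, and sharper theorems followed~\cite{vrana,fritz1}. A principal motivation in~\cite{fritz} is that objects with a direct sum and a tensor product form a preordered semiring, the model example being vector bundles ordered by containment. One would like to know when $E^{\otimes n}$ is contained in $F^{\otimes n}$ for large $n$.

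The abstract theorems answer only half of this question, because they give no description of the homomorphisms. A homomorphism merely attaches a number to each isomorphism class, and it need not even be additive on short exact sequences. Finding all of them is a separate problem. It has been solved for representations of $\mathrm{SU}(n)$~\cite{fritzsu}, but to our knowledge not for vector bundles.

We solve it for vector bundles in every characteristic, and for linear categories with a fibre functor in characteristic zero. Suppose that the fibres of all objects at one point are filtered by real numbers, compatibly with all morphisms and all tensor products. If $a_1,\ldots,a_d$ are the jumps of the filtration on the fibre of $X$, then
\[
	X \longmapsto e^{a_1} + \cdots + e^{a_d}
\]
is a monotone homomorphism. Theorem~\ref{main} says that every monotone homomorphism which is positive on nonzero objects has this form. Positivity is automatic when objects have duals. No semisimplicity or finite generation is assumed.

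Theorem~\ref{compare} turns this into a criterion for the containment of large tensor powers. For example, let $E$ and $F$ be bundles on a smooth complex projective curve, with Harder--Narasimhan slopes $\mu_1 \ge \mu_2 \ge \cdots$ listed with multiplicity. Then $E^{\otimes n}$ is isomorphic to a subbundle of $F^{\otimes n}$ for all large $n$ as soon as
\[
	\mu_1(E) < \mu_1(F), \qquad \sum_i e^{t\mu_i(E)} < \sum_i e^{t\mu_i(F)} \quad \forall t \ge 0,
\]
and the non-strict inequalities are necessary. Section~\ref{applications} also makes the criterion explicit for covariants of a reductive group, and on projective manifolds of any dimension when $E$ is a sum of line bundles.

The result has two limitations. The proof needs an additive category, so it does not determine the asymptotic spectra of tensors or of graphs. And for varieties of dimension at least two, we do not have a geometric list of all the filtrations (Problem~\ref{open}).

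\subsection*{Relation to the existing literature}

\begin{enumerate}
\item The closest earlier result is Fritz's classification for $\mathrm{SU}(n)$~\cite{fritzsu}, which corresponds to the action on a point in Corollary~\ref{HM}. In characteristic zero, the parts of our proof that concern only characters overlap with that work. The main new steps are Lemma~\ref{flags} and Proposition~\ref{tropical}, which recover subspaces of a fibre from purely numerical data.
\item To pass from homomorphisms to large powers, we use the Vergleichsstellensatz of~\cite{fritz1}, recalled as Theorem~\ref{vss}.
\item Alman, Li and Pratt~\cite{ALP} use Harder--Narasimhan filtrations to describe an edge of the asymptotic spectrum of tensors. Strassen~\cite{quivers} characterized asymptotic degeneration of nilpotent quiver representations. Both works concern preorders different from ours.
\item Filtrations of fibre functors go back to Saavedra Rivano~\cite{saavedra}; see also~\cite{cornut}. Those filtrations are exact, while ours need not be.
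\item The construction in Proposition~\ref{tropical} is modelled on the localization of seminorms by which Berkovich proves that a Banach ring has nonempty spectrum~\cite[Chapter~1]{berkovich}. Tensoring with a Steinberg module, as in Lemma~\ref{characters}, is a standard device of modular representation theory~\cite{jantzen}.
\end{enumerate}

\section{A Positivstellensatz in terms of filtrations}

Fix a field $k$. Categories are assumed to be small, and vector bundles to have constant finite rank.

\begin{defn}
\label{setting}
A \emph{linear setting} consists of a $k$-linear symmetric monoidal category $\cC$, a nonempty quasi-compact $k$-scheme $Z$, and a functor $\omega$ from $\cC$ to vector bundles on $Z$, of one of the following two kinds.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\cC$ is a full subcategory of the vector bundles on an algebraic stack $\mathfrak{X}$ over $k$, closed under forming the bundles associated with polynomial representations of products of general linear groups. The functor $\omega$ is pullback along a morphism $Z \to \mathfrak{X}$.
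\item\label{B} $k$ has characteristic zero, $\cC$ is additive and idempotent complete, $Z$ is the spectrum of a field, and $\omega$ is any $k$-linear strong symmetric monoidal functor.
\end{enumerate}
For a field-valued point $z : \Spec K \to Z$, we write $X_z$ for the fibre of $\omega X$. We put $X \le Y$ if some morphism $X \to Y$ in $\cC$ is injective on every fibre.
\end{defn}

In case~\ref{B}, we tacitly divide $\cC$ by the morphisms killed by $\omega$. This leaves the preorder unchanged and turns objects of rank zero into zero objects. In both cases, the isomorphism classes form a preordered semiring $S$ under $\oplus$ and $\otimes$, with $1 \ge 0$.

\begin{ex}
For bundles on a variety $B$, the choice $Z = B$ gives the subbundle order, and the generic point gives the subsheaf order. For the classifying stack of an algebraic group, we obtain representations ordered by submodules. Case~\ref{B} includes coherent sheaves on an integral variety, local systems, mixed Hodge structures, and vector spaces with several filtrations.
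\end{ex}

We use only the following standard properties of a linear setting. Let $X_1,\ldots,X_m$ have ranks $d_1,\ldots,d_m$. Every polynomial representation $M$ of $\prod_i \GL_{d_i}$ gives an object $M(X_1,\ldots,X_m)$. This construction is a tensor functor in $M$, commutes with taking fibres, and is compatible with substituting one representation into another. Moreover, the symmetric tensors $\Gamma^N X \subseteq X^{\otimes N}$ are functorial in $X$. In case~\ref{B}, these objects are given by Schur functors.

\begin{defn}
A \emph{real point} of $S$ is a monotone semiring homomorphism $\lambda : S \to \R_+$ with $\lambda(X) > 0$ for $X \neq 0$. A \emph{tropical point} is a monotone map $\tau : S \setminus \{0\} \to \R$ with
\[
	\tau(X \oplus Y) = \max(\tau(X),\tau(Y)), \qquad \tau(X \otimes Y) = \tau(X) + \tau(Y).
\]
\end{defn}

As in~\cite{fritz}, an object $U \ge 1$ is \emph{power universal} if every nonzero $X$ satisfies $X \le U^{\otimes c}$ and $1 \le U^{\otimes c} \otimes X$ for some $c$. If such a $U$ exists, then every monotone homomorphism $S \to \R_+$ is a real point. The same holds if $\cC$ has duals, since then $1 \le X \otimes X^\vee$.

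A \emph{valuation} on a finite-dimensional vector space is a function of the form
\[
	w\Big(\sum_i c_i e_i\Big) = \min \{ a_i \mid c_i \neq 0 \}, \qquad w(0) = \infty,
\]
for a basis $e_1,\ldots,e_d$ and real numbers $a_1 \ge \cdots \ge a_d$. These \emph{jumps} $a_i$ are determined by $w$, because the subspace $\{w \ge t\}$ has dimension $\#\{i \mid a_i \ge t\}$. The tensor product $w \otimes w'$ gives the basis vector $e_i \otimes e'_j$ the value $a_i + a'_j$. It does not depend on the bases.

\begin{defn}
A \emph{filtration} of a linear setting consists of a point $z : \Spec K \to Z$ and a valuation $w_X$ on $X_z$ for every object $X$, such that:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $w_Y(f(v)) \ge w_X(v)$ for every morphism $f : X \to Y$ and every $v \in X_z$.
\item\label{F2} $w_{X \otimes Y} = w_X \otimes w_Y$ for all $X$ and $Y$.
\end{enumerate}
If $a_1 \ge \cdots \ge a_d$ are the jumps of $w_X$, we put
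\[
	\lambda_w(X) := \sum_i e^{a_i}, \qquad \tau_w(X) := a_1.
\]
\end{defn}

Applying~\ref{F1} to inclusions and projections shows that the jumps of $X \oplus Y$ are those of $X$ together with those of $Y$. If $X \le Y$, then $\dim \{w_X \ge t\} \le \dim \{w_Y \ge t\}$ for all $t$. Hence $\lambda_w$ is a real point and $\tau_w$ is a tropical point. We also have
\begin{equation}
\label{wedge}
	\tau_w(\Lambda^j X) = a_1 + \cdots + a_j.
\end{equation}
Indeed, ``$\ge$'' follows from the projection $X^{\otimes j} \to \Lambda^j X$. For ``$\le$'', use the antisymmetrization $\Lambda^j X \to X^{\otimes j}$, which is injective and lands in the span of the basis tensors with distinct indices.

Here is our main result.

\begin{thm}
\label{main}
In any linear setting, the real points are exactly the maps $\lambda_w$ and the tropical points are exactly the maps $\tau_w$, where $w$ ranges over the filtrations.
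\end{thm}

The proof occupies Section~\ref{proof}.

\begin{rem}
Field extensions cannot be avoided. The real representations of $\mathrm{SO}(3)$ have no nontrivial filtration over $\R$, since a vector in $\R^3$ of positive value would be isotropic. Over $\C$ they have nontrivial ones.
\end{rem}

\begin{rem}
\label{scaling}
A filtration can be multiplied by any $t \ge 0$. Then $\lambda_{0w}$ is the rank, and $\tau_w = \lim_{t \to \infty} t^{-1} \log \lambda_{tw}$. Thus every tropical point is a limit of real points. The proof shows that the numbers $e^{a_i}$ are the roots of a polynomial with coefficients $\pm\lambda(\Lambda^j X)$, so that scaling is continuous in $\lambda$. The space of real points is therefore contractible. For complex tensors, the analogous statement is due to Vrana and Zuiddam~\cite{VZ}.
\end{rem}

To compare large powers, we need the following parts of~\cite[Theorem~7.15]{fritz1}, stated for our semiring $S$.

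\begin{thm}[Fritz]
\label{vss}
Let $u \ge 2$ be power universal, and let $x,y \in S$ be nonzero.
\begin{enumerate}[label=(\roman*)]
\item If $\phi(x) \le \phi(y)$ for all real and tropical points $\phi$, then for every $\eps > 0$ we have $x^n \le u^{\lfloor \eps n \rfloor} y^n$ for all large $n$.
\item If $\phi(x) < \phi(y)$ for all real points, and for all tropical points with $\phi(u) > 0$, then $ax \le ay$ for some nonzero $a$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{compare}
Consider a linear setting with a power universal object $U \ge 2$. For nonzero $X$ and $Y$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{weak} $\lambda_w(X) \le \lambda_w(Y)$ for every filtration $w$.
\item\label{asymp} For every $\eps > 0$, we have $X^{\otimes n} \le U^{\otimes \lfloor \eps n \rfloor} \otimes Y^{\otimes n}$ for all large $n$.
\end{enumerate}
If $U \otimes D \le Y^{\otimes b}$ for some invertible object $D$ and some $b \ge 1$, then the following are equivalent as well:
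\begin{enumerate}[label=(\alph*),resume]
\item\label{strict} $\lambda_w(X) < \lambda_w(Y)$ for every filtration $w$, and $\tau_w(X) < \tau_w(Y)$ whenever $\tau_w(U) > 0$.
\item\label{exact} $U \otimes X^{\otimes n} \le Y^{\otimes n}$ for all large $n$.
\end{enumerate}
Even without this hypothesis, \ref{strict} implies that $A \otimes X \le A \otimes Y$ for some nonzero $A$.
\end{thm}

\begin{proof}
By Remark~\ref{scaling}, condition~\ref{weak} implies the same inequalities for all $\tau_w$. Theorems~\ref{main} and~\ref{vss} therefore give the implication from~\ref{weak} to~\ref{asymp}, and also the last claim. Applying $\lambda_w$ and $\tau_w$ shows that~\ref{asymp} implies~\ref{weak}, and that~\ref{exact} implies~\ref{strict}.

Assume~\ref{strict}. We claim that there is $m \ge 1$ with $\lambda(U)\lambda(X)^m \le \lambda(Y)^m$ for all real points $\lambda$. Otherwise choose a counterexample $\lambda_m$ for every $m$, and put $r_m := \log \lambda_m(U)$. For each nonzero $A$, the sequence $r_m^{-1}\log \lambda_m(A)$ is bounded. Take limits along a nonprincipal ultrafilter. If $\lim r_m < \infty$, then $\lambda := \lim \lambda_m$ is a real point with $\lambda(X) \ge \lambda(Y)$. If not, then $\tau := \lim r_m^{-1} \log \lambda_m$ is a tropical point with $\tau(U) = 1$ and $\tau(X) \ge \tau(Y)$. By Theorem~\ref{main}, both cases contradict~\ref{strict}.

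We now omit tensor signs. Choose $c \ge 1$ with $X^b \le U^c D$. Apply the first equivalence to $UX^m$ and $Y^m$, with $\eps = 1/(2c)$. For large $n$ and $\ell := \lfloor \eps n \rfloor$, we get
\[
	U^{n - c\ell} X^{mn + b\ell} \le D^\ell U^n X^{mn} \le (UD)^\ell Y^{mn} \le Y^{mn + b\ell}.
\]
Thus $UX^M \le Y^M$ for some $M \ge 1$. Choose $c'$ with $X \le U^{c'} Y$. If $n = qM + r$ with $0 \le r < M$ and $q \ge 1 + c'M$, then $UX^n \le U^q X^{qM} Y^r \le Y^n$. This is~\ref{exact}.
\end{proof}

In a general semiring of polynomial growth, the real points do not suffice to obtain a conclusion like~\ref{asymp}; see~\cite[Remark~2.24]{fritz}.

\begin{cor}
\label{quasiproj}
Let $\cC$ consist of all vector bundles on a quasi-projective $k$-scheme $B$, with any $Z \to B$ as in Definition~\ref{setting}. Let $\cO(1)$ be ample and generated by $N$ sections, and put $U := \cO(1)^{\oplus 2N}$. Then $U \ge 2$ is power universal, and both equivalences of Theorem~\ref{compare} hold for all nonzero $X$ and $Y$.
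\end{cor}

\begin{proof}
If a nonzero bundle $E$ is generated by $M$ sections, then
\begin{equation}
\label{gg}
	1 \le E^{\oplus M}, \qquad E^\vee \le \cO^{\oplus M}.
\end{equation}
Hence $U \ge 2$, and $\cO(h)^{\oplus M} \le U^{\otimes (h + M)}$ for $h \ge 0$. Since $E(h)$ and $E^\vee(h)$ are globally generated for large $h$, the object $U$ is power universal.

Each of~\ref{strict} and~\ref{exact} forces $Y$ to have rank $d \ge 2$. Antisymmetrizing over two different partitions of $2d$ tensor factors into blocks of size $d$ embeds two independent copies of $(\det Y)^{\otimes 2}$ into $Y^{\otimes 2d}$. So if $2^a \ge 2N$, then $D := (\det Y)^{\otimes 2a} \otimes \cO(-1)$ satisfies $U \otimes D \le Y^{\otimes 2ad}$.
\end{proof}

On a projective manifold, every filtration at the generic point lies over a movable curve class, and we will identify the least real point over each class (Corollary~\ref{movable}). This leaves a geometric question.

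\begin{prob}
\label{open}
For a stable bundle on a projective surface, which sequences of jumps occur among the filtrations lying over a given movable class?
\end{prob}

\section{Proof of Theorem~\ref{main}}
\label{proof}

It remains to construct a filtration from a given point. We treat tropical points first and then reduce real points to them. We write $\rho := (d-1,\ldots,1,0)$. The Weyl module of $\GL_d$ with highest weight $\mu$ is denoted $\Delta_\mu$; its character is the Schur polynomial $s_\mu$.

\begin{lem}
\label{characters}
If $\phi$ is a real or tropical point, then $\phi(M(X_1,\ldots,X_m))$ depends on the nonzero representation $M$ only through its character.
\end{lem}

\begin{proof}
In characteristic zero, the character determines $M$. In characteristic $p$, it suffices to find, for $M$ and $M'$ of equal character, a nonzero polynomial representation $\St$ with $M \otimes \St \cong M' \otimes \St$. We can then cancel the value of $\phi$ on $\St$.

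Let $\St$ be the Steinberg module whose highest weight $\nu$ is $(p^r - 1)\rho$ in each factor. It is the module induced from the character $\nu$ of a Borel subgroup, and it is self-dual up to powers of determinants. Take $r$ so large that $\nu \pm \gamma$ is dominant for all weights $\gamma$ of $M$. By the tensor identity and Kempf's vanishing theorem, both $M \otimes \St$ and its dual have good filtrations. So $M \otimes \St$ is a tilting module, as is $M' \otimes \St$. Tilting modules of equal character are isomorphic. For these facts, see~\cite[I.3.6, II.3.18, II.4.5 and Chapter~II.E]{jantzen}.
\end{proof}

For the next three statements, fix a tropical point $\tau$.

\begin{lem}
\label{weights}
Let $X$ have rank $d \ge 1$, and let $M,M'$ be nonzero polynomial representations of $\GL_d$. If every weight of $M$ is a weight of $M'$, then $\tau(M(X)) \le \tau(M'(X))$.
\end{lem}

\begin{proof}
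Take $N$ so large that $N\rho + \gamma$ is dominant for all weights $\gamma$ of $M'$. Weyl's character formula gives $\ch M \cdot s_{N\rho} = \sum_\gamma (\dim M_\gamma)\, s_{N\rho + \gamma}$. By Lemma~\ref{characters},
\[
	\tau(M(X)) + \tau(\Delta_{N\rho}(X)) = \max_{\gamma \,:\, M_\gamma \neq 0} \tau(\Delta_{N\rho + \gamma}(X)).
\]
Now compare with the same formula for $M'$.
\end{proof}

Suppose that we have chosen a point $z$ and an ordered basis $e_{X,1},\ldots,e_{X,d}$ of $X_z$ for every nonzero $X$. Put
\[
	v_{X,j} := e_{X,1} \wedge \cdots \wedge e_{X,j} \in (\Lambda^j X)_z.
\]
A \emph{flag vector} is a finite tensor product $q$ of vectors $v_{X,j}$, with repetitions and the empty product allowed. It lies in $Q_z$, where $Q$ is the corresponding tensor product of exterior powers. The next lemma is the heart of the proof.

\begin{lem}
\label{flags}
The point $z$ and the bases can be chosen such that, for every flag vector $q \in Q_z$ and every morphism $f : Q \to Y$,
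\begin{equation}
\label{robust}
	f(q) \neq 0 \quad \Longrightarrow \quad \tau(Y) \ge \tau(Q).
\end{equation}
\end{lem}

\begin{proof}
We begin with a property of a single object $X$ of rank $d$. Put $P_d := \bigotimes_{j=1}^d \Lambda^j k^d$, and embed the variety of full flags into the space of lines in $P_d$ by the Pl\"ucker and Segre maps. Let $C_{d,N} \subseteq P_d^{\otimes N}$ be the dual of the degree $N$ part of its homogeneous coordinate ring. By the standard monomial basis~\cite[Chapters~8 and~9]{fulton}, the character of $C_{d,N}$ is $s_{N\sigma}$ in every characteristic, where $\sigma = (d,d-1,\ldots,1)$. The weights of this character are all nonnegative integer vectors whose decreasing rearrangement is dominated by $N\sigma$. They include all weights of $P_d^{\otimes N}$. So Lemma~\ref{weights} gives
\begin{equation}
\label{cartan}
	\tau(C_{d,N}(X)) \ge N \tau(P_d(X)).
\end{equation}

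Next, consider finitely many nonzero objects $X_1,\ldots,X_m$ of ranks $d_1,\ldots,d_m$, and put
\[
	P := \bigotimes_i P_{d_i}(X_i), \qquad C_N := \bigotimes_i C_{d_i,N}(X_i).
\]
Let $\mathfrak{F}$ be the fibre product over $Z$ of the full flag bundles of the $\omega X_i$. This scheme is quasi-compact. A point of $\mathfrak{F}$ over $z$ determines, up to a scalar, the vector $p := \bigotimes_{i,j} v_{X_i,j} \in P_z$. Call a morphism $f : P^{\otimes n} \to Y$ \emph{cheap} if $n \ge 1$, $Y \neq 0$ and $\tau(Y) < n\tau(P)$. The condition $f(p^{\otimes n}) \neq 0$ defines an open subset of $\mathfrak{F}$. We claim that these open sets, for cheap $f$, do not cover $\mathfrak{F}$.

If they did, then finitely many would. Replacing the corresponding morphisms by tensor powers, we can arrange that they have the same $n$. They then combine into one morphism to the direct sum of their targets. Thus there is a single cheap $f : P^{\otimes n} \to Y$ with $f(p^{\otimes n}) \neq 0$ everywhere on $\mathfrak{F}$. For $N \ge n$, consider
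\[
	g_N : C_N \longrightarrow P^{\otimes N} \xrightarrow{\ f \otimes \mathrm{id}\ } Y \otimes P^{\otimes (N-n)}.
\]
Fix $z \in Z$, and let $R$ be the homogeneous coordinate ring of the fibre $\mathfrak{F}_z$ in the space of lines in $P_z$. The dual of $(C_N)_z$ is $R_N$. The image of the transpose of $g_N$ is the degree $N$ part of the ideal generated by the components of $p \mapsto f(p^{\otimes n})$. These components have no common zero on $\mathfrak{F}_z$. By the Nullstellensatz, the ideal contains $R_N$ for large $N$, and once it contains $R_N$ it contains $R_{N+1}$.

So the open sets $\{z \mid g_N \text{ is injective at } z\}$ increase with $N$ and cover $Z$. By quasi-compactness, one of them equals $Z$. For this $N$, monotonicity of $\tau$ and~\eqref{cartan} give
\[
	N\tau(P) \le \tau(C_N) \le \tau(Y) + (N-n)\tau(P).
\]
This contradicts the cheapness of $f$ and proves the claim.

Choose a point of $\mathfrak{F}$ at which all cheap morphisms vanish, together with bases adapted to its flags. Let $q \in Q_z$ be a flag vector involving only $X_1,\ldots,X_m$. There is another one, $q' \in Q'_z$, such that $q \otimes q' = p^{\otimes n}$ up to the order of the factors, for some $n \ge 1$. If $f(q) \neq 0$, then $f \otimes \mathrm{id}_{Q'}$ does not vanish on $p^{\otimes n}$ and hence is not cheap. This is~\eqref{robust} for $q$.

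Finally, make such a choice $z_I : \Spec K_I \to Z$, with bases, for every nonempty finite set $I$ of nonzero objects. Take an ultrafilter containing all the sets $\{I \mid X \in I\}$, and let $K$ be the ultraproduct of the fields $K_I$. Since $Z$ is quasi-compact, almost all $z_I$ lie in one affine open $\Spec A$. The maps $A \to K_I$ define a point $z : \Spec K \to Z$. On $\Spec A$, each $\omega X$ is a finitely generated projective module, so $X_z$ is the ultraproduct of the $X_{z_I}$ and inherits a basis. If $f(q) \neq 0$ at $z$, then the same holds at almost all $z_I$, and~\eqref{robust} follows.
\end{proof}

\begin{prop}
\label{tropical}
There is a filtration $w$ with $\tau = \tau_w$.
\end{prop}

\begin{proof}
Choose $z$ and the bases as in Lemma~\ref{flags}. For $X$ of rank $d$ and $1 \le j \le d$, put
\[
	a_j(X) := \tau(\Lambda^j X) - \tau(\Lambda^{j-1} X).
\]
Every weight of $\Lambda^{j-1} \otimes \Lambda^{j+1}$ is a weight of $\Lambda^j \otimes \Lambda^j$. So Lemma~\ref{weights} gives $a_1(X) \ge \cdots \ge a_d(X)$.

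A \emph{test} for $X$ consists of a flag vector $q \in Q_z$ and a morphism $f : X \otimes Q \to Y$ with $Y \neq 0$. Its \emph{cost} is $\tau(Y) - \tau(Q)$, and it \emph{detects} $v \in X_z$ if $f(v \otimes q) \neq 0$. Define $w_X(v)$ as the infimum of the costs of the tests that detect $v$. Each set $\{w_X \ge t\}$ is an intersection of kernels, hence a subspace. Tests pull back along morphisms without change of cost, so~\ref{F1} holds.

Suppose that $v$ is not in the span of $e_{X,1},\ldots,e_{X,j-1}$. Then it is detected by the wedge product $X \otimes \Lambda^{j-1} X \to \Lambda^j X$ with the flag vector $v_{X,j-1}$, where $v_{X,0}$ is the empty product. Hence
\begin{equation}
\label{upper}
	w_X(v) \le a_j(X).
\end{equation}

In the other direction, we claim that any two nonzero objects satisfy
\begin{equation}
\label{lower}
	w_{X \otimes X'}(e_{X,i} \otimes e_{X',j}) \ge a_i(X) + a_j(X').
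\end{equation}
Let $(q,f)$ be a test detecting $e_{X,i} \otimes e_{X',j}$. In bounding its cost, we may assume that $(i,j)$ is minimal in the product order among the pairs that it detects, since lowering the indices does not decrease the right-hand side. The comultiplication $\Lambda^i X \to X \otimes \Lambda^{i-1} X$ sends $v_{X,i}$ to $\pm e_{X,i} \otimes v_{X,i-1}$, plus terms whose first factor is $e_{X,h}$ with $h < i$. Applying this for both $X$ and $X'$, and then applying $f$, gives a morphism
\[
	\Lambda^i X \otimes \Lambda^j X' \otimes Q \longrightarrow Y \otimes \Lambda^{i-1} X \otimes \Lambda^{j-1} X'.
\]
By minimality, it sends the flag vector $v_{X,i} \otimes v_{X',j} \otimes q$ to
\[
	\pm f(e_{X,i} \otimes e_{X',j} \otimes q) \otimes v_{X,i-1} \otimes v_{X',j-1} \neq 0.
\]
So~\eqref{robust} gives $\tau(Y) - \tau(Q) \ge a_i(X) + a_j(X')$, which proves~\eqref{lower}.

Taking $X' = 1$ and using~\eqref{upper}, we find that $w_X$ is the valuation with basis $(e_{X,i})$ and jumps $a_i(X)$. In particular, its largest jump is $\tau(X)$, and its jumps sum to $\tau(\det X)$.

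It remains to prove~\ref{F2}. By~\eqref{lower}, we have $w_{X \otimes X'} \ge w_X \otimes w_{X'}$. If the ranks are $d$ and $d'$, then $\det(X \otimes X') \cong (\det X)^{\otimes d'} \otimes (\det X')^{\otimes d}$, so the jumps of these two valuations have the same sum. The inequality between the valuations holds termwise for their jumps, which must therefore coincide. For every $t$, the two subspaces $\{w \ge t\}$ are then nested and of equal dimension. Hence the valuations are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda$ be a real point. For $X$ of rank $d \ge 1$, let $x(X)$ be the multiset of $d$ complex numbers whose $j$th elementary symmetric function is $c_j := \lambda(\Lambda^j X)$. The ring of polynomial characters is generated by the characters of exterior powers. So Lemma~\ref{characters} gives
\begin{equation}
\label{eval}
	\lambda(M(X_1,\ldots,X_m)) = (\ch M)(x(X_1),\ldots,x(X_m)).
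\end{equation}

Put $c_j := 0$ for $j < 0$ and $j > d$. By the dual Jacobi--Trudi identity, every minor of the Toeplitz matrix $(c_{j-i})_{i,j}$ is zero or is the value at $x(X)$ of a skew Schur polynomial. Such a polynomial is a sum of Schur polynomials, so~\eqref{eval} makes all minors nonnegative. The theorem of Aissen, Schoenberg and Whitney~\cite{ASW} says that $\sum_j c_j t^j$ then has only real negative zeros. Since also $c_d > 0$, the multiset $x(X)$ consists of real numbers $x_1 \ge \cdots \ge x_d > 0$.

Applying~\eqref{eval} to the exterior powers of $M$ shows that $x(M(X_1,\ldots,X_m))$ consists of the values of the weights of $M$. Thus $x(X \oplus Y)$ is the union of $x(X)$ and $x(Y)$, while $x(X \otimes Y)$ consists of the pairwise products, and the largest element of $x(\Lambda^j X)$ is $x_1 \cdots x_j$. Define
\[
	\tau(X) := \log x_1 = \lim_{N \to \infty} \frac{1}{N} \log \lambda(\Gamma^N X).
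\]
The second equality holds because $\lambda(\Gamma^N X)$ is the complete homogeneous symmetric polynomial of degree $N$ in $x(X)$. The functor $\Gamma^N$ preserves fibrewise injections, so $\tau$ is monotone. It is therefore a tropical point.

By Proposition~\ref{tropical}, we have $\tau = \tau_w$ for a filtration $w$. By~\eqref{wedge}, the jumps of $w_X$ satisfy $a_1 + \cdots + a_j = \log(x_1 \cdots x_j)$ for all $j$. Hence $e^{a_i} = x_i$, and $\lambda(X) = \sum_i x_i = \lambda_w(X)$.
\end{proof}

\section{First applications and comparison with classical criteria}
\label{applications}

We now identify the filtrations in three situations, beginning with curves. In the first two, $U$ is as in Corollary~\ref{quasiproj}.

\begin{cor}
\label{curves}
Order the vector bundles on a smooth connected complex projective curve by subsheaves or by subbundles. In either case, the monotone homomorphisms to $\R_+$ are exactly the maps $E \mapsto \sum_i e^{t\mu_i(E)}$ with $t \ge 0$. For nonzero $E$ and $F$, we have $U \otimes E^{\otimes n} \le F^{\otimes n}$ for all large $n$ if and only if
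\[
	\mu_1(E) < \mu_1(F), \qquad \sum_i e^{t\mu_i(E)} < \sum_i e^{t\mu_i(F)} \quad \forall t \ge 0.
\]
\end{cor}

\begin{proof}
The Harder--Narasimhan filtration is functorial. It is compatible with tensor products, because tensor products of semistable bundles are semistable~\cite[Section~6.4]{lazarsfeld}. Its nonnegative multiples are thus filtrations in our sense.

Conversely, let $w$ be any filtration. Fix a closed point $P$ and put $t := \tau_w(\cO(P))$. On a curve of genus $g$, a bundle whose slopes all exceed $2g-1$ is globally generated. So~\eqref{gg} gives $t \ge 0$. Applying it to $(E^\vee)^{\otimes n}(hP)$ gives $n\tau_w(E) \le ht$ for all integers $h > n\mu_1(E) + 2g - 1$. Applying it to $E_1^{\otimes n}(-hP)$, where $E_1 \subseteq E$ is the maximal destabilizing subbundle, gives $ht \le n\tau_w(E)$ for all integers $h < n\mu_1(E) - 2g + 1$. Hence $\tau_w(E) = t\mu_1(E)$ for all $E$. By~\eqref{wedge}, used for both filtrations, the jumps of $w_E$ are the numbers $t\mu_i(E)$. Theorem~\ref{main} and Corollary~\ref{quasiproj} finish the proof.
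\end{proof}

Next, let $B$ be a smooth connected complex projective variety, with bundles ordered by subsheaves. We use two known results. By~\cite{BDPP}, the real curve classes that are nonnegative on all effective divisors form the closed cone of \emph{movable} classes. By~\cite{GKP}, slope with respect to any movable class $\gamma$ admits Harder--Narasimhan filtrations, and the reflexive tensor product of $\gamma$-semistable sheaves is $\gamma$-semistable. So $\gamma$ defines a filtration at the generic point, whose jumps are the slopes $\mu_{\gamma,1} \ge \mu_{\gamma,2} \ge \cdots$.

\begin{cor}
\label{movable}
For every real point $\lambda$, there is a unique movable class $\gamma$ with $\lambda(L) = e^{L \cdot \gamma}$ for all line bundles $L$. It satisfies
\[
	\lambda(F) \ge \sum_i e^{\mu_{\gamma,i}(F)}
\]
for all $F$. If $E = L_1 \oplus \cdots \oplus L_r$ is a nonzero sum of line bundles and $F \neq 0$, then $U \otimes E^{\otimes n}$ is isomorphic to a subsheaf of $F^{\otimes n}$ for all large $n$ if and only if
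\[
	\sum_j e^{L_j \cdot \gamma} < \sum_i e^{\mu_{\gamma,i}(F)}
\]
for all movable $\gamma$, and $\max_j L_j \cdot \gamma < \mu_{\gamma,1}(F)$ for all movable $\gamma \neq 0$.
\end{cor}

\begin{proof}
Write $\lambda = \lambda_w$. The map $L \mapsto \tau_w(L)$ is additive, and it is nonnegative on effective line bundles, hence on ample ones. If $L$ is numerically trivial, then $L^{\otimes n}(1)$ is ample for every integer $n$, which forces $\tau_w(L) = 0$. Therefore $\tau_w(L) = L \cdot \gamma$ for a unique movable $\gamma$. We have $\tau_w(U) > 0$ exactly when $\gamma \neq 0$.

Let $a_1 \ge \cdots \ge a_d$ be the jumps of $w_F$. If $F' \subseteq F$ is a term of rank $j$ in the Harder--Narasimhan filtration for $\gamma$, then $\det F' \le \Lambda^j F$. By~\eqref{wedge},
\[
	a_1 + \cdots + a_j \ge \mu_{\gamma,1}(F) + \cdots + \mu_{\gamma,j}(F),
\]
with equality for $j = d$. The left-hand side is concave in $j$, and the right-hand side is affine between consecutive ranks of the filtration. So the inequality holds for all $j$, meaning that the jumps majorize the slopes. This gives $\lambda_w(F) \ge \sum_i e^{\mu_{\gamma,i}(F)}$ and $\tau_w(F) \ge \mu_{\gamma,1}(F)$. For a sum of line bundles, both are equalities. Now apply Corollary~\ref{quasiproj}.
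\end{proof}

Taking $E = \cO^{\oplus r}$ gives a numerical condition under which the global sections of $F^{\otimes n}$ span a subsheaf of rank at least $r^n$.

\begin{ex}
Movable classes do not account for all real points. On $\mathbb{P}^2$, the Harder--Narasimhan filtration of the restriction to a line through the generic point is a filtration. Its jumps on the tangent bundle are $2$ and $1$, although this bundle is stable.
\end{ex}

Finally, let $G$ be a connected complex reductive group acting on an affine variety $B$, and let $b \in B$. For representations $V$ and $W$, put $V \le W$ if some \emph{covariant}, meaning an equivariant regular map $B \to \Hom(V,W)$, has an injective value at $b$. This is a linear setting of kind~\ref{A} on the stack $[B/G]$. If $V_0$ is faithful, then $U := \C^2 \oplus V_0 \oplus V_0^\vee$ is power universal, where $G$ acts trivially on $\C^2$.

Call $\xi \in \mathfrak{g}$ \emph{hyperbolic} if it is conjugate to a real linear combination of cocharacters of a fixed maximal torus $T$, and put
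\[
	\mathfrak{c}_b := \Big\{ \xi \text{ hyperbolic} \ \Big|\ \lim_{t \to \infty} e^{-t\xi} b \text{ exists} \Big\}.
\]

\begin{cor}[Hilbert--Mumford criterion for tensor powers]
\label{HM}
The monotone homomorphisms to $\R_+$ are exactly the maps $V \mapsto \tr(e^\xi \mid V)$ with $\xi \in \mathfrak{c}_b$. If $V \neq 0$ and $W$ is power universal, then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For all large $n$, some covariant $B \to \Hom(U \otimes V^{\otimes n}, W^{\otimes n})$ is injective at $b$.
\item $\tr(e^\xi \mid V) < \tr(e^\xi \mid W)$ for all $\xi \in \mathfrak{c}_b$, and for nonzero $\xi \in \mathfrak{c}_b$, the largest eigenvalue of $\xi$ on $V$ is smaller than its largest eigenvalue on $W$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\xi \in \mathfrak{c}_b$, let $w(v)$ be the smallest eigenvalue of $\xi$ that occurs in $v$. If $f$ is a covariant, then $e^{-t\xi} \cdot f(b) = f(e^{-t\xi}b)$ converges. So only nonnegative eigenvalues occur in $f(b)$, and $w$ is a filtration.

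Conversely, let $w$ be a filtration over a field $K \supseteq \C$, which we may take to be algebraically closed. Since representations are semisimple, $w$ is an exact real filtration of the forgetful functor. Every such filtration is split by a real cocharacter; see~\cite[Chapter~3]{cornut}, which extends~\cite[Chapter~IV]{saavedra}. This means that there are $g \in G(K)$ and a real cocharacter $\xi_0$ of $T$ such that $w(v)$ is the smallest $\xi_0$-weight occurring in $g^{-1}v$.

Embed $B$ as a closed invariant subvariety of a representation $R$. The embedding is a covariant $B \to \Hom(\C,R)$, so $w_R(b) \ge 0$. Thus $g^{-1}b$ has only nonnegative $\xi_0$-weights. This is a system of polynomial equations in $g$ with complex coefficients, so it also has a solution $g' \in G(\C)$. Then $\xi := \mathrm{Ad}(g')\xi_0$ lies in $\mathfrak{c}_b$, and its eigenvalues on every $V$ are the jumps of $w_V$. Moreover, $\tau_w(U) > 0$ exactly when $\xi \neq 0$. Theorems~\ref{main} and~\ref{compare} now apply.
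\end{proof}

\begin{ex}
Let $G = \mathrm{SL}_2$ act on $B = \C^2$, and let $b \neq 0$. The orbit of $b$ has a complement of codimension two. So the values of covariants at $b$ are exactly the linear maps that commute with the stabilizer of $b$, which is the additive group. Thus $V \le W$ means containment of vector spaces with a nilpotent operator. Every hyperbolic conjugacy class meets $\mathfrak{c}_b$. Hence the monotone homomorphisms are the maps
\[
	V \longmapsto \sum_i \big(q^{m_i - 1} + q^{m_i - 3} + \cdots + q^{1 - m_i}\big), \qquad q \ge 1,
\]
where the $m_i$ are the sizes of the Jordan blocks. For $q > 1$, these come from the monodromy weight filtration, and they are not additive on short exact sequences of such vector spaces.
\end{ex}

\end{document}
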